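\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\CN}{\mathcal N}\newcommand{\CJ}{\mathcal J}\newcommand{\CO}{\mathcal O}
\newcommand{\sX}{\mathscr X}\newcommand{\sL}{\mathscr L}\newcommand{\Cc}{\mathscr C_c^\infty}
\newcommand{\fku}{\mathfrak u}\newcommand{\fks}{\mathfrak s}\newcommand{\fkv}{\mathfrak v}
\newcommand{\fkb}{\mathfrak b}\newcommand{\fkn}{\mathfrak n}\newcommand{\fky}{\mathfrak y}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\tr}{\mathrm{tr}}\newcommand{\inv}{\mathrm{inv}}
\newcommand{\pair}[1]{\langle #1\rangle}\newcommand{\wh}{\widehat}\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Failure of the local character expansion]{Failure of the local character expansion for Gan--Gross--Prasad spherical characters}
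\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Zhang asked whether the spherical characters of $p$-adic $U(n)\times U(n+1)$, and those of their base changes, have a Harish-Chandra expansion at the identity. We show that supercuspidal representations have one when $n\le 3$, but not in general when $n=4$. For infinitely many supercuspidal representations of $U(4)\times U(5)$, the germ of the spherical character is not the Fourier transform of any invariant distribution on the nilpotent cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this article we answer a question raised by W.~Zhang in his work \cite{Zh2} on the refined Gan--Gross--Prasad conjecture. The main local input of that work is a truncated expansion of spherical characters near the identity, patterned on a theorem of Howe \cite{Ho} and Harish-Chandra \cite{HC}. The global conjecture for unitary groups has since been proved (\cite{BP}, \cite{BLZZ}, \cite{BCZ}). The complete local expansion, proposed in \cite[\S1.4, \S9.4]{Zh2}, has to our knowledge remained open. We prove that it does not exist in general, and we find the first rank in which it fails for supercuspidal representations.

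\subsection{The question of Zhang.}
Let $E/F$ be a quadratic extension of $p$-adic fields, with quadratic character $\eta$. Let $W$ be a Hermitian space of dimension $n$ and let $V=W\oplus Ee$ with $\pair{e,e}=1$. Put $G=U(W)\times U(V)$, and let $H=U(W)$ be embedded diagonally. A tempered irreducible representation $\pi$ of $G$ has the spherical character
$$J_\pi(f)=\int_H\tr\big(\pi(h)\pi(f)\big)\,dh,\qquad f\in\Cc(G).$$
We call $\pi$ \emph{distinguished} if $J_\pi\neq0$. Its base change $\Pi$ to $G'=\GL_n(E)\times\GL_{n+1}(E)$ has a spherical character $I_\Pi$, built from the Rankin--Selberg and Flicker--Rallis functionals (\cite[\S3.4]{Zh2}).

Let $\fku$ be the Lie algebra of $U(V)$ and let $\fks=\{X\in M_{n+1}(E):X+\ov X=0\}$. The groups $H$ and $\GL_n(F)$ act on these spaces by conjugation. In either space the \emph{nilpotent cone} $\CN$ is the set of elements whose orbit has $0$ in its closure. Fiber integration and the Cayley map turn a function $f$ supported near $1$ in $G$ (or $G'$) into a function $f_\natural$ supported near $0$ in $\fku$ (or $\fks$), cf.\ \cite[\S8.2, \S9.1]{Zh2}.

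\begin{defn}
We say that $J_\pi$ \emph{has a local expansion} if there is an $H$-invariant distribution $\mu$ on $\fku$, supported on $\CN$, such that
$$J_\pi(f)=\mu(\wh{f_\natural})$$
for all $f$ supported in some neighborhood of $1$. For $I_\Pi$ we make the same definition, with $\mu$ a $(\GL_n(F),\eta)$-invariant distribution on $\fks$.
\end{defn}

For $n\geq2$ there can be infinitely many nilpotent orbits, and their orbital integrals may diverge. The definition is made so that this does not matter. It allows any regularization, and any sum or integral over the orbits.

For ordinary characters the expansion is the theorem of Howe and Harish-Chandra. For symmetric spaces it is due to Rader and Rallis \cite{RR}. In both cases there are finitely many nilpotent orbits. For general spherical pairs, Aizenbud, Gourevitch and Sayag \cite{AGS} proved the weaker statement that the wave front set is nilpotent. In our setting, \cite[Theorems 8.5 and 9.7]{Zh2} give the expansion on a class of test functions that detects a single regular nilpotent orbit. Related germ expansions of orbital integrals are found in \cite{Zh0} and \cite{RSZ} for $n=2$, and in \cite{X}.

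\subsection{Main results.}
\begin{thm}\label{thm main}
Let $E/F$ be any quadratic extension of $p$-adic fields.
\begin{itemize}
\item[(1)] Assume that $W$ has Witt index at most one. Then for every distinguished supercuspidal $\pi$, both $J_\pi$ and $I_\Pi$ have a local expansion.
\item[(2)] Assume that $n=4$ and that $W$ has Witt index two. Then there are infinitely many distinguished supercuspidal $\pi$ for which neither $J_\pi$ nor $I_\Pi$ has a local expansion.
\end{itemize}
\end{thm}

\begin{remark}
Part (1) covers every $W$ with $n\le3$, and the non-split $W$ with $n=4$. So the theorem treats all Hermitian spaces of dimension at most four. There is no restriction on $p$ or on the ramification of $E/F$.
\end{remark}

\begin{remark}
The assertions on $I_\Pi$ use local base change and the comparison theorem of \cite{BP}. The assertions on $J_\pi$ use neither. The truncated expansion and the period formula of \cite{Zh2} are unaffected by part (2).
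\end{remark}

\subsection{Outline of proof.}
Near the identity, a supercuspidal spherical character is the orbital integral of a test function on $\fku$. A two-dimensional torus of scalings commutes with $H$. When the Witt index is at most one, every nilpotent orbit is preserved by a contraction in this torus. The germ then satisfies a recursion. As in Harish-Chandra's use of homogeneity, the recursion extends the germ to a distribution with nilpotent Fourier support.

In Witt index two a two-parameter family of nilpotent orbits appears, and no contraction preserves its members. We isolate this family by a highly ramified character $\chi$ of the torus, whose direction is a pair $(a,b)\in F^2$. The nilpotent invariant distributions of type $\chi$ can be listed, and their Fourier transforms are explicit integrals over a space of polynomials (Proposition~\ref{prop formula}). We evaluate them on test functions that concentrate at the origin. The result is an oscillatory integral over a compact threefold, whose critical points satisfy
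\begin{equation}\label{eqn key}
2a(1-k)^2+bk^2=0,\qquad k\in F.
\end{equation}
If $-2ab$ is not a square, there are no critical points and all these integrals vanish. On the other hand, we construct a cusp form whose orbital integrals pair nontrivially with the same test functions.

\subsection{Structure of this paper.}
In \S2 we fix notations and recall the results we need. In \S3 we describe the nilpotent orbits for $n\le4$. In \S4 we prove Theorem~\ref{thm main}, assuming a statement on the Lie algebra (Theorem~\ref{thm lie}). That statement is proved in \S5--\S7. The two key steps are Lemma~\ref{lem limit} and Lemma~\ref{lem vanish}.

\part{Reduction to the Lie algebra}

\section{Measures and notations}
\subsection{Invariants and orbital integrals.}
Let $\varpi$ be a uniformizer of $\CO=\CO_F$ and let $\psi$ be a character of $F$ of conductor $\CO$. We extend the absolute value of $F$ to $E$. The existence of a local expansion does not depend on $\psi$ or on the Haar measures.

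Multiplying by an element of $E$ of trace zero, we identify $\fks$ with $M_{n+1}(F)$, and $\fku$ with the space of self-adjoint operators on $V$. Fourier transforms are taken with respect to $\psi(\tr XY)$, and $\check f$ is the inverse transform of $f$. We write
$$X=\begin{pmatrix}A&u\\ v&d\end{pmatrix},$$
where $v=u^*=\pair{\cdot,u}$ if $X\in\fku$. With an indeterminate $\xi$, put
$$Q=\det(\xi-A),\qquad R=Q\cdot v(\xi-A)^{-1}u,\qquad \inv(X)=(Q,R,d).$$
The triples $(Q,R,d)$ form a space $\sX\simeq F^{2n+1}$ with origin $(\xi^n,0,0)$, and $\CN=\inv^{-1}(0)$. We write $P_i$ for the coefficient of $\xi^i$ in a polynomial $P$.

The regular semisimple locus of $\sX$ is given by $\mathrm{Res}(Q,R)\ne0$. It is the disjoint union of the images $\sX_W$ and $\sX_{W'}$ of the regular semisimple elements for the two Hermitian spaces of dimension $n$. For $f\in\Cc(\fku)$, let $O_f$ be its orbital integral, viewed as a function on $\sX_W$ and extended by zero. We choose measures so that
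\begin{equation}\label{eqn push}
\inv_*(f\,dX)=O_f\,dx .
\end{equation}
For $f'\in\Cc(\fks)$, let $O_{f'}$ be its $\eta$-twisted orbital integral multiplied by the transfer factor $\eta(\det(A^{n-1}u,\dots,u))$. For test functions on either space we put
$$\pair{\Phi,f}=\int_{\sX}O_\Phi\,O_f\,dx .$$

\subsection{Four known results.}
\begin{itemize}
\item[(A)] (\cite[Theorem 2.6]{Zh1}, cf.\ \cite[\S9.1]{Zh2}.) The functions $O_{f'}$ are exactly the sums $O_{f_1}+O_{f_2}$, where $f_1,f_2$ are test functions on the Lie algebras attached to $W,W'$. They include every element of $\Cc(\sX)$ (\cite[\S6.3]{Zh2}).
\item[(B)] (\cite[Theorem 4.17]{Zh1}.) There is $c_W\ne0$ such that $O_{f'}=O_f$ on $\sX_W$ implies $O_{\wh{f'}}=c_WO_{\wh f}$ on $\sX_W$.
\item[(C)] (\cite[Theorem 4.6]{Zh1}.) On $\fku$ the pairing converges absolutely, and $\pair{\wh\Phi,f}=\pair{\Phi,\wh f}$.
\item[(D)] (\cite{IZ}, \cite[\S9.2]{Zh2}, \cite[Theorem 1.0.3]{BP}.) If $\phi$ is a matrix coefficient of a supercuspidal $\pi$, the function $g\mapsto\int_{H\times H}\phi(h_1gh_2)$ represents $(\int_H\phi)J_\pi$. If $\pi$ is distinguished, there are $\Phi_\pi\in\Cc(\fku)$ and $c\ne0$ such that, for $f$ and $f'$ supported near $1$,
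\begin{equation}\label{eqn D}
J_\pi(f)=\pair{\Phi_\pi,f_\natural},\qquad I_\Pi(f')=c\,\pair{\Phi_\pi,f'_\natural}.
\end{equation}
\end{itemize}
The second identity in \eqref{eqn D} follows from the first, because $I_\Pi$ and $J_\pi$ are proportional on matching functions by \cite{BP}.

\subsection{Coinvariants.}
Let $\CJ$ be the space of $H$-coinvariants of $\Cc(\CN)$ for $\fku$. Let $\CJ'$ be the space of $(\GL_n(F),\eta)$-coinvariants for $\fks$. We write $[f]$ for the class of $f|_{\CN}$. Thus $[f]=0$ if and only if every invariant distribution supported on $\CN$ kills $f$.

\begin{lem}\label{lem nbhd}
In both $\fku$ and $\fks$ the following hold.
\begin{itemize}
\item[(1)] Every invariant neighborhood of $0$ contains $\inv^{-1}(\omega)$ for some neighborhood $\omega$ of $0\in\sX$.
\item[(2)] If $[f]=0$, then $O_f$ vanishes near $0$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Otherwise there are $X_j$ outside the neighborhood with $\inv(X_j)\to0$. Take each $X_j$ of minimal norm in its orbit. These norms are bounded below, so after rescaling to norm one we still have $\inv(X_j)\to0$. A limit point is nilpotent, hence has arbitrarily small rational conjugates (\cite{Ke}). This contradicts minimality.

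(2) Subtracting from $f$ a sum of coboundaries, we may assume that $f$ vanishes on $\CN$. Then $\inv(\mathrm{supp}\,f)$ is compact and misses $0$.
\end{proof}

By \eqref{eqn D} and part (1), $J_\pi$ has a local expansion if and only if there are $\omega$ and a nilpotent invariant distribution $\mu$ such that
\begin{equation}\label{eqn exp}
\pair{\Phi_\pi,f}=\mu(\wh f)\qquad\text{for all } f\in\Cc(\inv^{-1}(\omega)).
\end{equation}
The same criterion on $\fks$ applies to $I_\Pi$.

\section{Nilpotent orbits in rank at most four}
In this section $n\le4$. The group $\mathbb G_m^2$ acts on $\CN$ by the \emph{scalings} $(A,u,v)\mapsto(\lambda A,\kappa u,\kappa v)$.

\subsection{A two-parameter family.}
For $X\in\CN$ we have $vA^iu=0$ for all $i$. So the spans of the $A^iu$ and of the $vA^i$ have total dimension at most $n$.

Suppose that $n=4$ and that $A^3$, $Au$ and $vA$ are all nonzero. Then $A^2u=0$ and $vA^2=0$. Choose a vector $z$ with $A^2z=u$, and put
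$$t(X)=(t_1,t_0),\qquad t_1=vz,\quad t_0=vAz\neq0 .$$
This does not depend on $z$. Since $z$ is cyclic, $t(X)$ determines the $\GL_4$-orbit of $X$. The stabilizer is unipotent, so $t(X)$ also determines the $H$-orbit in the unitary case. Let $\CN^\circ$ be the open subset of $\CN$ consisting of such $X$ with $t_1\ne0$. For $n<4$ put $\CN^\circ=\emptyset$.

\begin{lem}\label{lem orbits}
Over $\ov F$, the group $\GL_n\times\mathbb G_m^2$ has finitely many orbits on $\CN$. If $X\in\CN\setminus\CN^\circ$, there is an integer $k\ge0$ such that $(\lambda^2A,\lambda^ku,\lambda^kv)$ is conjugate to $X$ for all $\lambda$. If $Au=0$ or $vA=0$, we may take $k\ge1$.
\end{lem}
\begin{proof}
For the assertions on $k$, it is enough to grade the space so that $A$ has degree $1$, $u$ has degree $0$, and $v$ is supported in degree $-k$.

We start from the normal form of the pair $(A,u)$ (cf.\ \cite{AH}). Choose generators $e_i$ of Jordan blocks, of sizes $n_i$, such that $u=\sum A^{r_i}e_i$. If $r_i\le r_j$ and $n_i-r_i\ge n_j-r_j$, a change of $e_i$ removes the $j$-th term. As $n\le4$, two possibilities remain:
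\begin{itemize}
\item[(a)] $u=0$ or $u=A^re_1$;
\item[(b)] the blocks have sizes $3$ and $1$, and $u=Ae_1+e_2$.
\end{itemize}

Assume $vA=0$. In case (a) with $u\ne0$ and $r\ge1$, give all generators degree $-r$. If $u=e_1$, then $ve_1=0$; give $e_1$ degree $0$ and the other generators degree $-1$. If $u=0$, give all generators degree $-1$. In case (b) we have $ve_2=vu=0$; give $e_1,e_2$ degrees $-1,0$. In all these cases $k\geq1$. The case $Au=0$ follows by transposition.

Assume next that $Au$ and $vA$ are nonzero. Then $n=4$, and the quotient by the span of $u,Au$ is a cyclic module, with dual spanned by $v,vA$. In case (a) this forces $r=2$ or $r=0$. If $r=2$, then $t(X)$ is defined, and for $t_1=0$ we give $z$ degree $-2$. If $r=0$, there is a second block of size two. We choose its generator with $ve_2=0$, and give $e_1,e_2$ degrees $0,-2$. In case (b), replacing $(e_1,e_2)$ by $(e_1+cAe_1,\,e_2-cA^2e_1)$ for suitable $c$ makes $ve_1=0$. The degrees $-1,0$ then give $k=0$.

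In each normal form, the nonzero coordinates of $v$ can be made $\pm1$ by rescaling the generators and $v$. Finally $\CN^\circ$ is a single orbit. This proves finiteness.
\end{proof}

\subsection{The action of scalings on coinvariants.}
Let $n=4$ and $T=F^\times\times F^\times$. For $\tau=(\tau_1,\tau_0)\in T$ put $\lambda=\tau_0/\tau_1$. We let $\tau$ act on $\fks$ by
$$(A,u,v,d)\mapsto(\lambda A,\tau_0\lambda u,v,d).$$
It acts on $\sX$ by
$$(Q,R,d)\mapsto\big(\lambda^4Q(\xi/\lambda),\ \tau_0\lambda^4R(\xi/\lambda),\ d\big).$$
It preserves the transfer factor, and $t(\tau X)=\tau\cdot t(X)$ on $\CN^\circ$.

Fix $U=1+\varpi^{e}\CO$, with $e$ so large that $\log$ is an isomorphism onto $\varpi^e\CO$ and $x^{1/2}=\exp(\frac12\log x)$ is defined and lies in $\ker\eta$. Put $T_0=U\times U$. It acts on $\fku$ by
$$(A,u,d)\mapsto(\lambda A,(\tau_0\lambda)^{1/2}u,d),$$
with the same effect on $\sX$ and on $t$. A function $f$ is \emph{of type $\chi$} if $f(\tau X)=\chi(\tau)f(X)$ for all $\tau\in T_0$. The Fourier transform exchanges the types $\chi$ and $\chi^{-1}$.

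\begin{lem}\label{lem coinv}
\begin{itemize}
\item[(1)] If $W$ has Witt index at most one, $\CJ$ is killed by a finite product $\prod_i(1-c_i\gamma_i^*)$. Here $c_i\in\mathbb C^\times$, and $\gamma_i$ is a scaling $(\lambda_i^2,\lambda_i^{k_i})$ with $|\lambda_i|<1$ and $k_i\ge1$.
\item[(2)] Let $n=4$. There are finitely many subgroups of $T_0$, each open in a one-dimensional algebraic subtorus, with the following property. If $\chi$ is nontrivial on all of them, then every class of type $\chi$ in $\CJ$ or $\CJ'$ is represented by an element of $\Cc(\CN^\circ)$.
\end{itemize}
\end{lem}
\begin{proof}
Write $H$ also for $\GL_n(F)$. By Lemma~\ref{lem orbits} and the finiteness of Galois cohomology (\cite[III.4]{Se}), $H\times(F^\times)^2$ has finitely many orbits $\mathfrak o$ on $\CN$. So the coinvariants have a finite filtration whose graded pieces are quotients of the coinvariants of the spaces $\Cc(\mathfrak o)$.

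Let $\mathcal S$ be the stabilizer of a point of $\mathfrak o$, and let $(h,\gamma)\in \mathcal S$. Writing $\Cc(\mathfrak o)$ as a quotient of $\Cc(H\times(F^\times)^2)$, we see that $\gamma$ acts on its coinvariants by a nonzero scalar. This scalar is given by the modular character of $\mathcal S$, multiplied by $\eta(h)$ in the case of $\fks$. It equals $1$ on an open subgroup of $\mathcal S$. If $\mathfrak o$ misses $\CN^\circ$, the image of $\mathcal S$ in $(F^\times)^2$ contains an open subgroup of finite index in $\{(\lambda^2,\lambda^k)\}$. This gives (2).

In case (1) we have $n\le4$. The span of the $A^iu$ is totally isotropic, so it has dimension at most one. Hence $Au=0$, and we may take $k\ge1$ on every orbit.
\end{proof}

We call $\chi$ \emph{generic} if it satisfies the condition in (2).

\section{Proof of the main theorem}
\subsection{Witt index at most one.}
\begin{proof}[Proof of Theorem~\ref{thm main}: Case (1)]
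Extend each $\gamma_i$ of Lemma~\ref{lem coinv} to $\fku$ by $d\mapsto\lambda_i^2d$. Write $\prod_i(1-c_i\gamma_i^*)=1-\mathsf S$, and put $\Phi_j=\mathsf S^j\Phi_\pi$.

By Lemma~\ref{lem nbhd}, the orbital integral of $(1-\mathsf S)\Phi_\pi$ vanishes on a ball $\omega$ around $0$. Each $\gamma_i$ multiplies the coordinates of $\sX$ by scalars of absolute value less than one. The operator $\mathsf S^j$ is a linear combination of products of at least $j$ of the $\gamma_i^*$. Therefore $O_{\Phi_j}-O_{\Phi_{j+1}}$ vanishes on $\omega$ for all $j$, and on any given compact set for large $j$. We may thus define an invariant distribution $\mu$ by
$$\mu(\wh f)=\lim_j\pair{\Phi_j,f},$$
and \eqref{eqn exp} holds.

By (C) we have $\mu(f)=\lim_j\pair{\check\Phi_j,f}$. The supports of the $\check\Phi_j$ shrink to $0$. So $\mu(f)$ depends only on the germ of $O_f$ at $0$, and $\mu$ is supported on $\CN$.

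For $f'\in\Cc(\fks)$, choose $f$ with $O_f=O_{f'}$ on $\sX_W$, and put $\mu'(f')=c_W^{-1}\mu(f)$. This is a well-defined invariant distribution supported on $\CN$. By (B), it satisfies \eqref{eqn exp} on $\fks$.
\end{proof}

\subsection{Witt index two.}
From now on $W$ is split of dimension four. We call $X\in\fku$ \emph{elliptic} if $X$ and $A$ are elliptic regular semisimple elements, in the usual sense, for $U(V)$ and $U(W)$. We give $T_0$ volume one and write $\Phi_\chi(X)=\int_{T_0}\Phi(\tau X)\chi(\tau)^{-1}d\tau$.

\begin{thm}\label{thm lie}
For infinitely many generic characters $\chi$ of $T_0$, there is $\Phi\in\Cc(\fku)$ with the following properties.
\begin{itemize}
\item[(i)] The support of $\wh\Phi$ consists of elliptic elements.
\item[(ii)] For every neighborhood $\omega$ of $0\in\sX$, there is $f\in\Cc(\inv^{-1}(\omega))$ of type $\chi^{-1}$ such that $[\wh f]=0$ and $\pair{\Phi,f}\ne0$.
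\item[(iii)] As $\tau$ runs over representatives of $T/T_0$, the germs at $0$ of the functions $O_{\Phi_\chi}\circ\tau$ are linearly independent.
\end{itemize}
\end{thm}

The proof occupies Part 2. We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm main}: Case (2)]
\emph{Step 1: a cusp form.} We lift $\Phi$ to the group by the method of \cite{HC}. Choose a test function $\Phi_1$ on the Lie algebra of $U(W)$ as follows. Its Fourier transform is the characteristic function of a compact open set of elliptic regular elements, which contains $\pm A$ for every $X\in\mathrm{supp}\,\wh\Phi$. Then
$$\int\Phi_1(A')\Phi(X+A')\,dA'=\Phi(X).$$
Moreover $\Phi_1$ and $\Phi$ have integral zero on every coset of the nilradical of a proper parabolic subalgebra, because their Fourier transforms vanish on that subalgebra.

For small $\lambda\in F^\times$, transport $\Phi_1(\lambda^{-1}\cdot)\otimes\Phi(\lambda^{-1}\cdot)$ by the Cayley map to a function $\phi$ on $G$. In Cayley coordinates, the product of two elements of size $O(\lambda)$ differs from their sum by $O(\lambda^2)$. Our functions are invariant under such errors. Hence $\phi$ is a cusp form, and $\phi_\natural$ is a nonzero multiple of $\Phi(\lambda^{-1}\cdot)$.

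The center of $G$ is compact, so $\phi$ is a finite sum of matrix coefficients of supercuspidal representations. By (D) there are finitely many distinguished supercuspidal $\pi_i$, and constants $c_i$, such that
$$\pair{\Phi(\lambda^{-1}\cdot),f}=\sum_ic_i\pair{\Phi_{\pi_i},f}$$
for all $f$ supported in $\inv^{-1}(\omega)$, if $\omega$ is small.

\emph{Step 2: the unitary group.} Dilate the functions in (ii) by $\lambda$ and pass to a subsequence. We obtain one $\pi=\pi_i$, balls $\omega_j$ shrinking to $0$, and $f_j\in\Cc(\inv^{-1}(\omega_j))$ of type $\chi^{-1}$, such that
$$[\wh{f_j}]=0,\qquad\pair{\Phi_\pi,f_j}\neq0 .$$
This rules out \eqref{eqn exp}, so $J_\pi$ has no local expansion. It also shows that $(\Phi_\pi)_\chi\ne0$. For a given $\pi$ this holds for only finitely many $\chi$. So we obtain infinitely many $\pi$.

\emph{Step 3: the general linear group.} We claim that a class of type $\chi$ in $\CJ'$ is determined by the germ at $0$ of its orbital integral.

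Let $\mathcal R$ be the quotient of $\mathbb C[T]$ by the relations $\tau=\chi(\tau)$ for $\tau\in T_0$. The group $\GL_4(F)\times T$ is transitive on $\CN^\circ$. So by Lemma~\ref{lem coinv}(2), the classes of type $\chi$ form a cyclic $\mathcal R$-module. The map to germs is $\mathcal R$-linear. By (A), its image contains the germ of $O_{\Phi_\chi}$, whose annihilator is zero by (iii). If $r\in\mathcal R$ carries a generator into the kernel, then $r$ kills the whole image, so $r=0$. This proves the claim.

By (A) there is $f_j'\in\Cc(\fks)$ with $O_{f'_j}=O_{f_j}$ on $\sX_W\cup\sX_{W'}$. After cutting off and averaging, we may assume that $f_j'$ is supported in $\inv^{-1}(\omega_j)$ and has type $\chi^{-1}$. Apply (B) to $W$ and to $W'$, and then Lemma~\ref{lem nbhd}(2). It follows that the orbital integral of $\wh{f'_j}$ vanishes near $0$. By the claim, $[\wh{f_j'}]=0$. But $\pair{\Phi_\pi,f_j'}\ne0$. Hence $I_\Pi$ has no local expansion.
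\end{proof}

\part{The split Hermitian space of dimension four}

The coordinate $d$ plays almost no role in this part. Until \S7.3 we work on $\fkv=\{X\in\fku:d=0\}$, and $\sX$ denotes the space of pairs $(Q,R)$.

Fix $a,b\in F^\times$ such that
\begin{equation}\label{eqn ab}
-2ab\notin F^{\times2},\qquad a/b\notin\mathbb Q .
\end{equation}
For $\Lambda\in F^\times$ we define
$$\chi(\tau_1,\tau_0)=\psi\big(\Lambda(a\log\tau_1+b\log\tau_0)\big).$$
We always take $|\Lambda|$ large. Then $\chi$ is generic, because $a/b\notin\mathbb Q$.

We use two standard forms of $p$-adic stationary phase. In both, the amplitude is locally constant with compact support.
\begin{itemize}
\item If an analytic phase has no critical point on the support, the oscillatory integral vanishes for all large values of the parameter. This is uniform under small analytic deformations.
\item If the phase is a split nondegenerate quadratic form in $2m$ of the coordinates, then for large parameter $\beta$ the integral equals $|\beta|^{-m}$ times the integral of the amplitude over the critical set, for a positive smooth measure.
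\end{itemize}

\section{Fourier transforms of nilpotent distributions}
\subsection{The distributions $\Theta_\nu$.}
Take $W=E^4$ with $\pair{x,y}=\sum x_i\ov y_{5-i}$. Then $A_{ij}=\ov A_{5-j,5-i}$ and $v_j=\ov u_{5-j}$. Let $B\subset H$ be the upper triangular subgroup, and let $K$ be a compact open subgroup with $H=KB$. Put
$$\fkb=\{A\text{ upper triangular},\ u_3=u_4=0\}.$$
Its orthogonal complement $\fkn\subset\fkb$ is defined by $A_{ii}=0$, and lies in $\CN$. On $\fkn\cap\CN^\circ$, solving $A^2z=u$ gives
\begin{equation}\label{eqn t}
t_0=\frac{u_2v_3}{A_{23}},\qquad
\frac{t_1}{t_0}=\frac{u_1}{A_{12}u_2}+\frac{v_4}{A_{34}v_3}-\frac{A_{13}}{A_{12}A_{23}}-\frac{A_{24}}{A_{23}A_{34}}.
\end{equation}

On the hyperplane $\fky=\{A_{41}=0\}$ we define $F$-valued rational functions
\begin{gather*}
C=A_{42}A_{21}+A_{43}A_{31},\qquad D=A_{32}-\frac{v_2A_{31}}{v_1}-\frac{u_3A_{42}}{u_4},\\
s=\frac{v_1u_4}{C},\qquad g=-\frac{v_1u_4D}{A_{31}A_{42}} .
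\end{gather*}
They are invariant under translation by $\fkb$ and under the unipotent radical of $B$. The pair $(s,g)$ is $B$-invariant, and $\tau\in T_0$ multiplies it by $\tau$.

For a coset $\nu=(s_\nu,g_\nu)T_0$ in $T$, let $\varphi_\nu(s,g)$ be $\chi(s/s_\nu,g/g_\nu)$ on $\nu$ and zero elsewhere. Define a measure on $\fky$ and a distribution on $\fkv$ by
$$\Xi_\nu=\varphi_\nu(s,g)\,|C|^{-2}|D|^{-1}dX,\qquad \Theta_\nu(f)=\int_K\int_{\fky}f(kX)\,\Xi_\nu\,dk .$$

\begin{lem}\label{lem theta}
The integral converges absolutely. The distribution $\Theta_\nu$ is $H$-invariant and of type $\chi$, and $\wh\Theta_\nu$ is supported on $\CN$.
\end{lem}
\begin{proof}
Let $X$ range over a bounded set, with $(s,g)\in\nu$. Put $m=A_{31}/v_1\in E$. Then
\begin{equation}\label{eqn A32}
A_{32}=-g\,m\ov m+m\ov u_3+\ov mu_3 .
\end{equation}
Hence $m$ is bounded, that is, $|A_{31}|\ll|u_4|$. The integral of $|D|^{-1}$ over $A_{32}$ is $O(1)$. Since $|C|\asymp|u_4|^2$, the variable $A_{21}$ ranges over a set of measure $O(|u_4|^2/|A_{31}|)$. So the total mass is
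$$\ll\int_{|A_{31}|\ll|u_4|\ll1}|u_4|^{-2}|A_{31}|^{-1}\,dA_{31}\,du_4\ll\int_{|u_4|\ll1}|u_4|^{-1}du_4 .$$
This is finite, because $u_4$ ranges over the two-dimensional space $E$.

An element of $B$ with diagonal $(b_1,b_2,\ov b_2^{-1},\ov b_1^{-1})$ multiplies the generalized function $\delta(A_{41})|C|^{-2}|D|^{-1}$ by $|b_1\ov b_1|^3|b_2\ov b_2|$. This is the modular character of $B$, so the average over $K$ is $H$-invariant. The type is clear. Since $\Xi_\nu$ is invariant under translation by $\fkb$, its Fourier transform is supported on $\fkn$.
\end{proof}

\begin{prop}\label{prop complete}
Let $f\in\Cc(\fkv)$ be of type $\chi^{-1}$. If $\Theta_\nu(f)=0$ for all $\nu$, then $[\wh f]=0$.
\end{prop}
\begin{proof}
We compute $\wh\Xi_\nu$ on $\fkn\cap\CN^\circ$. Write $A_{31}=r\kappa$, with $r\in F^\times$ and $\kappa$ a representative of $E^\times/F^\times$. For fixed $(\kappa,m,s,g)$, the point $X\bmod\fkb$ runs over a four-dimensional affine space. It is given by \eqref{eqn A32} and
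$$A_{31}=r\kappa,\qquad v_1=\frac{r\kappa}{m},\qquad \ov\kappa A_{21}+\kappa\ov A_{21}=\frac{r\,\kappa\ov\kappa}{s\,m\ov m}.$$
The Jacobian of this parametrization contains the factor $|r|^4$, which cancels against $|C|^{-2}$. So $\Xi_\nu$ is a superposition of Haar measures on these affine spaces, with weight $\varphi_\nu(s,g)\,d^\times g$ times a positive smooth measure in $(\kappa,m,s)$.

Let $Y=(A',u')\in\fkn\cap\CN^\circ$. By \eqref{eqn t}, the linear form $\tr(XY)$ is constant on such an affine space if and only if
$$A'_{12}/A'_{34}=\ov\kappa/\kappa,\qquad u_2'=-mA'_{23},\qquad t_1(Y)=1/s .$$
The constant value is then $-g\,t_0(Y)$. These three equations define a submersion $Y\mapsto(\kappa,m,s)$. Therefore $\wh\Xi_\nu$ on $\fkn\cap\CN^\circ$, and hence $\wh\Theta_\nu$ on $\CN^\circ$, is a positive measure multiplied by the function
$$\int\varphi_\nu(1/t_1,g)\,\psi(-gt_0)\,d^\times g .$$
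For large $\Lambda$, this Gauss sum is nonzero exactly when $t_1\in s_\nu^{-1}U$ and $t_0\in\Lambda b\,g_\nu^{-1}U$. These conditions define one $H\times T_0$-orbit in $\CN^\circ$, and each orbit occurs for exactly one $\nu$.

By Lemma~\ref{lem coinv}(2), the class $[\check f]$ is represented by some $f_1\in\Cc(\CN^\circ)$ of type $\chi$. On each $H\times T_0$-orbit the coinvariants of type $\chi$ have dimension at most one, and the corresponding $\wh\Theta_\nu$ is a nonzero functional on them. Since $\wh\Theta_\nu(f_1)=\Theta_\nu(f)=0$, we get $[\check f]=0$. As $\CN=-\CN$, also $[\wh f]=0$.
\end{proof}

\subsection{A formula in terms of the invariants.}
Consider the map $P\mapsto P\ov P$, from monic polynomials of degree $j$ over $E$ to monic polynomials of degree $2j$ over $F$. Let $\theta_j$ be the density of the image of Haar measure. It vanishes near any polynomial that has a simple root in $F$.

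Below, $S=s\xi^2+S_1\xi+S_0$ runs over quadratic polynomials over $F$, and
$$\ell=\xi-y,\qquad y\in F.$$

\begin{prop}\label{prop formula}
There is $c_\nu>0$ such that $\Theta_\nu(f)=\int_\sX\Theta_\nu(Q,R)\,O_f\,dQ\,dR$, where
\begin{align}
\Theta_\nu(Q,R)&=c_\nu\int w_\nu(S,y)\,\theta_3\Big(\frac{SQ+\ell R}{s}\Big)\,dS\,dy,\label{eqn Theta}\\
w_\nu(S,y)&=\int\varphi_\nu(s,g)\,\theta_1\Big(\frac{S-g\ell}{s}\Big)\,dg .\notag
\end{align}
The right side of \eqref{eqn Theta} vanishes almost everywhere outside $\sX_W$. The same statements hold with $|\varphi_\nu|$ in place of $\varphi_\nu$.
\end{prop}
\begin{proof}
We ignore positive constants. These include powers of $|s|$ and $|g|$, which are constant on $\nu$.

The map $K\times\fky\to\fkv$ is a submersion where $C\ne0$. So $\Theta_\nu$ is a function, and its value at almost every $X$ is an integral over the isotropic flags in $W$. Normalize the generator $e_1$ of the isotropic line by $\pair{e_1,u}=1$. Then $v_1=u_4=1$ and $1/s=\pair{A^2e_1,e_1}$.

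Let $W_0$ be the orthogonal complement of $e_1$ and $u$. Let $A_0$ be the compression of $A$ to $W_0$, and let $u_0$ be the projection of $Ae_1$ to $W_0$. A flag is given by $e_1$ and an isotropic line in $W_0$, and
$$\Theta_\nu(X)=\int_{\pair{e_1,u}=1}\delta(\pair{e_1,e_1})\,\delta(\pair{Ae_1,e_1})\Big(\int_{\text{lines}}\frac{\varphi_\nu(s,g)}{|D|}\Big)\,de_1 .$$

\emph{The inner integral.} In a basis adapted to the flag, $D=(A_0)_{32}$ and $A_{31}=(u_0)_3$. So $g$ is the unique scalar for which $A_0+gu_0u_0^*$ preserves the line. Thus
$$\frac{\varphi_\nu(s,g)}{|D|}=\int\varphi_\nu(s,g')\,\delta\big((A_0+g'u_0u_0^*)_{32}\big)\,d^\times g' .$$
A self-adjoint operator on a hyperbolic plane, with distinct eigenvalues, has isotropic eigenlines exactly when its eigenvalues are a pair $x\neq\ov x$ in $E$. There are then two such lines, each of weight $|x-\ov x|^{-1}$ for the delta function. So the inner integral is
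\begin{equation}\label{eqn inner}
\int\varphi_\nu(s,g)\,\theta_1\big(\det(\xi-A_0-gu_0u_0^*)\big)\,dg .
\end{equation}

Define polynomials $P$ and $N$ by
$$P/Q=\pair{(\xi-A)^{-1}e_1,u},\qquad N/Q=\pair{(\xi-A)^{-1}e_1,e_1}.$$
Then $P$ is a monic cubic and $NR\equiv P\ov P\bmod Q$. The conditions $\pair{e_1,e_1}=\pair{Ae_1,e_1}=0$ say that $N=\ell/s$ for some $y$.

Let $\mathcal G$ be the matrix of the form $\pair{(\xi-A)^{-1}\cdot,\cdot}$ on the pair $(e_1,u)$. Its entries are $N/Q$, $P/Q$, $\ov P/Q$ and $R/Q$. The Gram matrix of the pair is $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. The Schur complement formulae give
$$\det\mathcal G=-\det(\xi-A_0)/Q,\qquad(\mathcal G^{-1})_{22}=-\pair{(\xi-A_0)^{-1}u_0,u_0}.$$
With $S=s\det(\xi-A_0)$, these become
$$sP\ov P=SQ+\ell R,\qquad\pair{(\xi-A_0)^{-1}u_0,u_0}=\ell/S .$$
Hence $\det(\xi-A_0-gu_0u_0^*)=(S-g\ell)/s$, and \eqref{eqn inner} equals $w_\nu(S,y)$.

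\emph{The outer integral.} The linear change of variables $e_1\mapsto P$ gives $dP=|\mathrm{Res}(Q,R)|\,de_1$. Multiplication by $R$ on $F[\xi]/Q$ has determinant $\mathrm{Res}(Q,R)$. The two resultants cancel, and
$$\delta(\pair{e_1,e_1})\,\delta(\pair{Ae_1,e_1})\,de_1=\Big(\int\delta\Big(P\ov P-\frac{SQ+\ell R}{s}\Big)\,dS\,dy\Big)\,dP .$$
Together with \eqref{eqn push}, this proves the formula.

Finally let $(Q,R)\in\sX_{W'}$. A solution of $sP\ov P=SQ+\ell R$ gives in the same way an isotropic vector $e_1\in W'$, and now $W_0$ is anisotropic. An eigenvector for an eigenvalue in $E\setminus F$ would be isotropic. So $(S-g\ell)/s$ has no root in $E\setminus F$, and $w_\nu(S,y)=0$.
\end{proof}

\section{Vanishing on a family of test functions}
\subsection{The test functions.}
By (A) there is a $K$-invariant $f_0\in\Cc(\fkv)$ with $O_{f_0}=1$ on $\sX_W$ near $0$. In particular, Lemma~\ref{lem theta} shows that the integral \eqref{eqn Theta} still converges absolutely after integration over a neighborhood of $0$.

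For small $\epsilon\in|F^\times|$, let $\omega_\epsilon$ be the set where all coefficients of $Q-\xi^4$ and of $R$ have absolute value at most $\epsilon$. Let $\rho$ be the coefficient of $\xi$ in $R+(1+\xi)Q$, that is,
$$\rho=R_1+Q_1+Q_0 .$$
For a function $\Theta$ on $\sX$ and $\beta\in F^\times$, put
$$\sL_{\epsilon,\beta}(\Theta)=\int_{\omega_\epsilon}\Theta\,\psi(\beta\rho)\,dQ\,dR .$$
Our test functions are
$$f_{\epsilon,l}=f_0\cdot(\Psi_{\epsilon,l}\circ\inv),\qquad\Psi_{\epsilon,l}=1_{\omega_\epsilon}\int_{\varpi^{-l}\CO^\times}\psi(\beta\rho)\,d^\times\beta .$$
Both $\Theta_\nu$ and any orbital integral $O_\Phi$ vanish outside $\sX_W$. Hence
\begin{equation}\label{eqn average}
\begin{split}
\Theta_\nu(f_{\epsilon,l})&=\int_{\varpi^{-l}\CO^\times}\sL_{\epsilon,\beta}(\Theta_\nu)\,d^\times\beta,\\
\pair{\Phi,f_{\epsilon,l}}&=\int_{\varpi^{-l}\CO^\times}\sL_{\epsilon,\beta}(O_\Phi)\,d^\times\beta .
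\end{split}
\end{equation}

\begin{prop}\label{prop vanish}
For $\Lambda$ large, $\epsilon$ small, and $l$ large in terms of $\Lambda$ and $\epsilon$, we have $\Theta_\nu(f_{\epsilon,l})=0$ for all $\nu$.
\end{prop}
The proof consists of three lemmas.

\subsection{Reduction to finitely many $\nu$.}
Here we use the method of Igusa \cite{Ig}.

\begin{lem}\label{lem igusa}
There is a finite set $\mathcal V\subset T/T_0$ such that, for all large $\Lambda$, we have $\Theta_\nu(f_{\epsilon,l})=0$ for all $\nu\notin\mathcal V$ and all $\epsilon,l$.
\end{lem}
\begin{proof}
By $K$-invariance, $\Theta_\nu(f_{\epsilon,l})$ is a multiple of $\int_{\fky}f_{\epsilon,l}\,\Xi_\nu$. The function $\Psi_{\epsilon,l}\circ\inv$ depends only on the absolute values of nine fixed polynomials.

Take an embedded resolution of the divisors on $\fky$ of these polynomials and of $C,D,s,g$. The preimage of the support of $f_0$ is a finite disjoint union of polydiscs, with coordinates $y_i$. We may arrange that on each polydisc $f_0$ is constant, and that each of our functions, as well as the Jacobian, is a monomial times an analytic unit of constant absolute value.

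Let $(m_i,n_i)$ be the exponents of $y_i$ in $(s,g)$, and fix a small $\delta>0$. Consider first the region where $|y_i|>\delta$ for all $i$ with $(m_i,n_i)\ne0$. There $(s,g)$ stays in a compact subset of $T$. Let $\mathcal V$ be the set of cosets that it meets.

Divide the rest of the polydisc according to the first $i$ with $(m_i,n_i)\ne0$ and $|y_i|\le\delta$. On that piece substitute $y_i\exp z$ for $y_i$, with $z$ in a fixed small disc. This preserves all the absolute values and the coset of $(s,g)$. It multiplies $\varphi_\nu$ by
$$\psi\big(\Lambda((am_i+bn_i)z+\varepsilon(z))\big),$$
where $\varepsilon$ is a power series of norm $O(\delta)$ on the disc. By \eqref{eqn ab}, $am_i+bn_i\neq0$. So for $\delta$ small, independently of $\Lambda$, the average over $z$ vanishes for all large $\Lambda$.
\end{proof}

\subsection{The limit in $\beta$.}
For $\sigma,y\in F$ and $q=(q_2,q_3)\in F^2$, put
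\begin{align*}
S_{\sigma,y}&=(1+\xi)\ell+\sigma\xi^2,\\
M_q&=(1+\xi+q_3)\ell+\sigma(\xi^2+q_3\xi+q_2).
\end{align*}
Both have leading coefficient $s=1+\sigma$. We have $M_0=S_{\sigma,y}$ and $S_{\sigma,y}(y)=\sigma y^2$.

\begin{lem}\label{lem limit}
Fix $\nu$. There are $c>0$, $\epsilon_\nu>0$ and a compact open set $\Sigma\subset\{(\sigma,y):s\sigma y\ne0\}$, all independent of $\Lambda$, such that for $\epsilon\le\epsilon_\nu$ and $\beta$ large,
$$\sL_{\epsilon,\beta}(\Theta_\nu)=c\,|\beta|^{-4}\int_{|q|\le\epsilon}\ \int_\Sigma w_\nu(S_{\sigma,y},y)\,\theta_1(M_q/s)\,d\sigma\,dy\,dq .$$
\end{lem}
\begin{proof}
We insert \eqref{eqn Theta} and integrate first over $(Q,R)$.

\emph{Step 1.} Let $\|(S,\ell)\|$ be the largest absolute value of a coefficient of $S$ or $\ell$. Let $N$ be a polynomial of degree at most one, with coefficients bounded by $\epsilon/\|(S,\ell)\|$. The translation $(Q,R)\mapsto(Q+N\ell,R-NS)$ preserves $\omega_\epsilon$ and $SQ+\ell R$. It adds to $\rho$ the coefficient of $\xi$ in $N((1+\xi)\ell-S)$. So the integral over $(Q,R)$ vanishes unless
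$$|S_0+y|,\ |S_1+y-1|\ \le\ \frac{\|(S,\ell)\|}{\epsilon|\beta|}.$$
As $|s|$ is fixed, for large $\beta$ this gives $\|(S,\ell)\|\ll\max(1,|y|)$.

If moreover $y$ is large, the discriminant $(S_1-g)^2-4s(S_0+gy)$ of $S-g\ell$ is $y^2$ times an element close to $1$. It is then a nonzero square, so $w_\nu(S,y)=0$. Therefore only bounded $y$ contribute, and the contributing $(S,y)$ approach the surface $S=S_{\sigma,y}$ as $\beta\to\infty$.

\emph{Step 2.} We show that a neighborhood of any point of this surface with $\sigma y=0$ contributes nothing. At such a point $S=(1+s\xi)\ell$.

Suppose that $S$ has a double root. Then nearby the discriminant $(S'(y)-g)^2-4sS(y)$ of $S-g\ell$ is close to $g^2$, so $w_\nu=0$. Otherwise $-1/s$ is a simple root of $\xi^4S$. Then nearby, for small $\epsilon$, the polynomial $SQ+\ell R$ has a simple root in $F$, so $\theta_3=0$.

By compactness, we may thus restrict $(S,y)$ to a fixed compact open set on which $syS(y)\ne0$. Let $\Sigma$ be its intersection with the surface. On this set $w_\nu$ is locally constant. Indeed, $w_\nu$ is the image of a test function under
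$$(s,g,x,y)\mapsto\big(s(\xi-x)(\xi-\ov x)+g\ell,\ y\big),$$
and this map is a submersion where $S(y)\ne0$.

\emph{Step 3.} The map $(Q,R)\mapsto(Q_0,Q_1,(SQ+\ell R)/s)$ is now an affine isomorphism. Up to a power of $|s|$, its Jacobian is $|y^2S(y)|$. By the definition of $\theta_3$, we may therefore integrate over $(S,y,Q_0,Q_1,P)$, where $P$ is a monic cubic over $E$ and $sP\ov P=SQ+\ell R$.

Expand $S/\ell=z_0+z_1\xi+\cdots$ at $\xi=0$. Then $dS_0\,dS_1=|y|^2dz_0\,dz_1$. From $R=sP\ov P/\ell-(S/\ell)Q$ we get
$$\rho=-\frac sy\Big(P_0\ov P_1+P_1\ov P_0+\frac{P_0\ov P_0}{y}\Big)+(1-z_0)Q_1+(1-z_1)Q_0 .$$
This is a split quadratic form in eight of the coordinates, and the amplitude is locally constant with compact support. For large $\beta$, stationary phase gives a factor $|\beta|^{-4}|y/s|^2$ and restricts the integral to
$$P_0=P_1=0,\qquad Q_0=Q_1=0,\qquad z_0=z_1=1 .$$

On this set $S=S_{\sigma,y}$, $P=\xi^2(\xi-\zeta)$ and $Q=\xi^2(\xi^2+q_3\xi+q_2)$. Also $R\equiv-(1+\xi)Q\bmod\xi^4$. So the condition $(Q,R)\in\omega_\epsilon$ becomes $|q|\le\epsilon$, and
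$$s(\xi-\zeta)(\xi-\ov\zeta)=(SQ+\ell R)/\xi^4=M_q .$$
The affine map $q\mapsto M_q$ has Jacobian $|s\sigma|$. Hence $d\zeta$ has image $|\sigma|\,\theta_1(M_q/s)\,dq$, up to a power of $|s|$. The remaining factors cancel:
$$|y^2\cdot\sigma y^2|^{-1}\cdot|y|^2\cdot|y|^2\cdot|\sigma|=1 .$$
This completes the proof.
\end{proof}

\subsection{Absence of rational critical points.}
\begin{lem}\label{lem vanish}
Fix $\nu$. For all $q$ in a neighborhood of $0$ independent of $\Lambda$, and for all large $\Lambda$, the integral over $\Sigma$ in Lemma~\ref{lem limit} vanishes.
\end{lem}
\begin{proof}
Write $S=S_{\sigma,y}=s\xi^2+(1-y)\xi-y$. By the definition of $\theta_1$, we are integrating $\varphi_\nu(s,g)$ against the Leray measure on a compact set $\mathcal M_q$. It consists of the points $(\sigma,y,g,x,\zeta)$ with $(\sigma,y)\in\Sigma$, $(s,g)\in\nu$, $x,\zeta\in E$, and
$$S-g\ell=s(\xi-x)(\xi-\ov x),\qquad M_q=s(\xi-\zeta)(\xi-\ov\zeta).$$

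Over $\ov F$, the symbols $\ov x$ and $\ov\zeta$ become independent variables, and they can be eliminated. Since $S(y)\ne0$, the equations become
$$g=S(x)/(x-y),\qquad M_q(\zeta)=0 .$$
At $q=0$ we have $\partial M_0(\zeta)/\partial\sigma=\zeta^2$, which is nonzero because $S(0)=-y\ne0$. So for small $q$ the $\mathcal M_q$ form a smooth family of compact threefolds. By stationary phase, it suffices to show that the form
$$\Omega=a\,\frac{ds}s+b\,\frac{dg}g$$
has no zero on $\mathcal M_0$.

At a zero we have $\partial g/\partial x=0$, which means $x=\ov x$. In particular $x\in F$. We restrict $\Omega$ to the surface $x=\ov x$, on which
$$S=g\ell+s(\xi-x)^2 .$$
Put $k=x/y$ and $z=\zeta/y$. Comparing coefficients gives $g-1=sk^2y$ and $g-1=(2sk-1)y$. Hence
$$s=\frac1{k(2-k)},\qquad y=\frac{g-1}{sk^2}.$$
We have $k\ne0,2$. Also $k\ne1$, because $\sigma=s(1-k)^2$. The equation $S(\zeta)=0$ reads $gk^2(z-1)+(g-1)(z-k)^2=0$. It implies $z\ne k$, and it gives
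$$g=\frac{(z-k)^2}{z\,\big(z-k(2-k)\big)} .$$
So $(k,z)$ are coordinates on the surface.

The $dz$-component of $\Omega$ vanishes when
$$\frac2{z-k}=\frac1z+\frac1{z-k(2-k)},$$
that is, when $z=2-k$. At such a point the $dk$-component is
$$-\frac{2a(1-k)}{k(2-k)}-\frac{bk}{(1-k)(2-k)} .$$
It vanishes only if \eqref{eqn key} holds. As $k\in F$, this would make $-2ab$ a square, contrary to \eqref{eqn ab}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop vanish}]
The set $\mathcal V$ of Lemma~\ref{lem igusa} is finite and does not depend on $\Lambda$. For $\nu\in\mathcal V$, apply \eqref{eqn average}, Lemma~\ref{lem limit} and Lemma~\ref{lem vanish}.
\end{proof}

\section{Construction of the function $\Phi$}
\subsection{An elliptic covector.}
Let $\mathbf e_{ij}$ denote the matrix units. Let $Z\in\fkn\cap\CN^\circ$ be the point
$$A=\mathbf e_{12}+\mathbf e_{23}+\mathbf e_{34},\qquad u=(\tfrac12,1,0,0)^t .$$
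Then $t(Z)=(1,1)$. The variety $\CN^\circ$ is smooth, being homogeneous over $\ov F$.

\begin{lem}\label{lem ell}
There is an elliptic $Y\in\fku$ such that the linear form $\tr(Y\,\cdot)$ equals $a\,dt_1+b\,dt_0$ on the tangent space of $\CN^\circ$ at $Z$.
\end{lem}
\begin{proof}
Choose any $Y$ with this restriction, and let $A'$ be its upper left block. The tangent space contains $\fkn$. So \eqref{eqn t} gives
$$A'_{41}=0,\qquad A'_{31}=A'_{42}=-a,\qquad A'_{21}=A'_{43}=-a/2 .$$
The differential of $\tr A^4$ at $Z$ is $4\,\tr(\mathbf e_{14}\,\cdot)$, and it vanishes on the tangent space. So we may add $c\,\mathbf e_{14}$ to $A'$, for any $c\in F$. Since $A'_{41}=0$ and $(A'^2)_{41}=a^2$, we have
$$\det(\xi-A'-c\,\mathbf e_{14})=\det(\xi-A')-c\,(a^2\xi+c_0)$$
for some $c_0\in F$. Take $c$ large, with the valuation of $ca^2$ prime to $3$. By the Newton polygon, this polynomial $Q$ is the product of a linear factor and an irreducible cubic.

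The entry $d$ of $Y$ is also free. For large $d$, the characteristic polynomial $(\xi-d)Q-R$ of $Y$ has one root near $d$ and a quartic factor close to $Q$. So both characteristic polynomials are separable, with irreducible factors of odd degree. A field of odd degree over $F$ does not contain $E$. Hence both centralizers are anisotropic tori.
\end{proof}

Let $L\subset\fkv$ be a ball around $0$ of radius $\asymp|\Lambda|^{-2/3}$, and define
$$\Phi^0(X)=1_{Z+L}(X)\,\psi\big(\Lambda\,\tr(Y(X-Z))\big).$$
By Taylor's formula, for large $\Lambda$ we have $\Phi^0=\chi\circ t$ on $\CN^\circ\cap(Z+L)$. Therefore
\begin{equation}\label{eqn pos}
\Phi^0_\chi\ge0\ \text{ on }\ \{X\in\CN^\circ:t(X)=(1,1)\},\qquad\Phi^0_\chi(Z)>0 .
\end{equation}

\subsection{The germ of its orbital integral.}
\begin{lem}\label{lem germ}
Let $\Lambda$ be large.
\begin{itemize}
\item[(1)] For small $\epsilon$ there is $c_\epsilon>0$ such that $\sL_{\epsilon,\beta}(O_{\Phi^0_\chi})=c_\epsilon|\beta|^{-4}$ for all large $\beta$.
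\item[(2)] If $\tau\in T\setminus T_0$, then $\sL_{\epsilon,\beta}(O_{\Phi_\chi^0}\circ\tau)=0$ for all large $\beta$.
\end{itemize}
\end{lem}
\begin{proof}
For a monic quartic $Q$, give $E[\xi]/Q$ the Hermitian form that sends $(P,P')$ to the coefficient of $\xi^3$ in $P\ov{P'}\bmod Q$. Its Gram matrix is anti-triangular, with ones on the antidiagonal. So it is isometric to $W$ by a matrix depending polynomially on $Q$, which for $Q=\xi^4$ sends $\xi^{4-i}$ to the $i$-th basis vector.

Taking $A=\xi$ and $u=P$, with $\deg P\le3$, gives a map $(Q,P)\mapsto X\in\fkv$. The resulting map from $H\times\{(Q,P)\}$ to $\fkv$ is a submersion, because $A$ is regular. The invariant $R$ is the remainder in
$$P\ov P=\Gamma Q+R .$$
When $Q=\xi^4$ and $P=P_2\xi^2+P_3\xi^3$, we have
$$(\Gamma_1,\Gamma_0)=(P_2\ov P_3+P_3\ov P_2,\ P_2\ov P_2)=t(X).$$

Let $\mathcal C$ be a small open neighborhood of the set of such points with $t(X)\in T_0$. We may assume that $(\Gamma_1,\Gamma_0)\in T_0$ on $\mathcal C$, and that $(Q,P_0,P_1,\Gamma_0,\Gamma_1)$ is a submersion there. For large $\Lambda$ the support of $\Phi^0_\chi$ lies in the image of $H\times\mathcal C$. Lift $\Phi^0_\chi$ by a non-negative partition of unity, and integrate over $H$. We obtain $\Phi^\sharp\in\Cc(\mathcal C)$ whose image under $(Q,P)\mapsto(Q,R)$ is $O_{\Phi^0_\chi}$. By \eqref{eqn pos} we may arrange that $\Phi^\sharp$ is non-negative, and not identically zero, on
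\begin{equation}\label{eqn fiber}
Q=\xi^4,\qquad P_0=P_1=0,\qquad\Gamma_0=\Gamma_1=1 .
\end{equation}

For $\tau\in T$, the function $\rho\circ\tau^{-1}$ is a nonzero multiple of
$$R_1+\tau_0Q_1+\tau_1Q_0=P_0\ov P_1+P_1\ov P_0+(\tau_0-\Gamma_0)Q_1+(\tau_1-\Gamma_1)Q_0 .$$
If $\tau\notin T_0$, it has no critical point on $\mathcal C$. This proves (2).

For $\tau=1$ it is a split quadratic form in eight coordinates. Its critical set maps submersively to the space of $(Q_2,Q_3)$, with fiber \eqref{eqn fiber} over $0$. On the critical set, the condition $(Q,R)\in\omega_\epsilon$ means $|Q_2|,|Q_3|\le\epsilon$. The fiber integral of $\Phi^\sharp$ is locally constant in $(Q_2,Q_3)$, and positive at $0$. Stationary phase now gives (1).
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm lie}.}
We return to $\fku=\fkv\oplus F$. Let $d_Y$ be the last diagonal entry of $Y$. Put
$$\Phi=\Phi^0\otimes\Phi^1,\qquad\Phi^1(d)=1_{|d|\le|\Lambda|^{-2/3}}\,\psi(\Lambda d_Yd).$$
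Then $\wh\Phi$ is supported within $O(|\Lambda|^{2/3})$ of $-\Lambda Y$. The elliptic elements form an open cone, so (i) holds for large $\Lambda$.

For (ii), take $\epsilon$ small and $l$ large, and put
$$f=(f_{\epsilon,l})_{\chi^{-1}}\otimes1_{|d|\le\epsilon}.$$
The set $\omega_\epsilon$ is stable under $T_0$, so $f$ has the required support. As $\Theta_\nu$ has type $\chi$, it takes the same value on $(f_{\epsilon,l})_{\chi^{-1}}$ as on $f_{\epsilon,l}$. This value is zero by Proposition~\ref{prop vanish}. Then Proposition~\ref{prop complete} gives $[\wh f]=0$.

On the other hand $\Phi^1=1$ near $0$. So $\pair{\Phi,f}$ is a positive multiple of $\pair{\Phi^0_\chi,f_{\epsilon,l}}$. This is positive by \eqref{eqn average} and Lemma~\ref{lem germ}(1).

For (iii), suppose there is a finite linear relation among the germs. Translate it so that a chosen term has $\tau=1$, set $d=0$, and apply $\sL_{\epsilon,\beta}$. By Lemma~\ref{lem germ} the coefficient of that term is zero.

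Finally, letting $\Lambda$ tend to infinity gives infinitely many $\chi$. \qed

\subsection{Concluding remarks.}
We do not know what happens for $n\ge5$. Our proof uses the fact that, for $n=4$, only one family of nilpotent orbits carries distributions of generic type. In higher rank there are several, and they would all have to be controlled. We have also not treated split places, and part (1) of Theorem~\ref{thm main} is proved only for supercuspidal representations.

\begin{thebibliography}{BLZZ}
\bibitem[AH]{AH} P.~Achar, A.~Henderson, \textit{Orbit closures in the enhanced nilpotent cone}, Adv. Math. 219 (2008).
\bibitem[AGS]{AGS} A.~Aizenbud, D.~Gourevitch, E.~Sayag, \textit{$\mathfrak z$-finite distributions on $p$-adic groups}, Adv. Math. 285 (2015).
\bibitem[BP]{BP} R.~Beuzart-Plessis, \textit{Comparison of local spherical characters and the Ichino--Ikeda conjecture for unitary groups}, arXiv:1602.06538; J. Inst. Math. Jussieu 20 (2021).
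\bibitem[BCZ]{BCZ} R.~Beuzart-Plessis, P.-H.~Chaudouard, M.~Zydor, \textit{The global Gan--Gross--Prasad conjecture for unitary groups: the endoscopic case}, Publ. Math. IH\'ES 135 (2022).
\bibitem[BLZZ]{BLZZ} R.~Beuzart-Plessis, Y.~Liu, W.~Zhang, X.~Zhu, \textit{Isolation of the cuspidal spectrum, with application to the Gan--Gross--Prasad conjecture}, Ann. of Math. 194 (2021).
\bibitem[HC]{HC} Harish-Chandra, \textit{Admissible invariant distributions on reductive $p$-adic groups}, notes by S.~DeBacker and P.~Sally, University Lecture Series 16, Amer. Math. Soc., 1999.
\bibitem[Ho]{Ho} R.~Howe, \textit{The Fourier transform and germs of characters (case of $\mathrm{Gl}_n$ over a $p$-adic field)}, Math. Ann. 208 (1974).
\bibitem[IZ]{IZ} A.~Ichino, W.~Zhang, \textit{Spherical characters for a strongly tempered pair}, appendix to \cite{Zh1}.
\bibitem[Ig]{Ig} J.~Igusa, \textit{An introduction to the theory of local zeta functions}, Amer. Math. Soc., 2000.
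\bibitem[Ke]{Ke} G.~Kempf, \textit{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem[RR]{RR} C.~Rader, S.~Rallis, \textit{Spherical characters on $p$-adic symmetric spaces}, Amer. J. Math. 118 (1996), 91--178.
\bibitem[RSZ]{RSZ} M.~Rapoport, B.~Smithling, W.~Zhang, \textit{On the arithmetic transfer conjecture for exotic smooth formal moduli spaces}, Duke Math. J. 166 (2017).
\bibitem[Se]{Se} J.-P.~Serre, \textit{Galois cohomology}, Springer, 1997.
\bibitem[X]{X} J.~Xiao, \textit{Endoscopic transfer for unitary Lie algebras}, arXiv:1802.07624.
\bibitem[Zh0]{Zh0} W.~Zhang, \textit{On the smooth transfer conjecture of Jacquet--Rallis for $n=3$}, Ramanujan J. 29 (2012).
\bibitem[Zh1]{Zh1} W.~Zhang, \textit{Fourier transform and the global Gan--Gross--Prasad conjecture for unitary groups}, Ann. of Math. 180 (2014).
\bibitem[Zh2]{Zh2} W.~Zhang, \textit{Automorphic period and the central value of Rankin--Selberg L-function}, J. Amer. Math. Soc. 27 (2014); arXiv:1208.6280.
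\end{thebibliography}
\end{document}
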